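\documentclass[a4paper]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newcommand{\s}{\subseteq}
\newcommand{\sq}{\sqsubseteq}
\newcommand{\F}{\mathcal F}
\newcommand{\U}{\mathcal U}
\newcommand{\bd}{\textup{bd}}
\newcommand{\cut}{\mathbin{\downarrow}}
\newcommand{\lift}{\trianglelefteq}
\newcommand{\lek}{\le_{\mathrm K}}
\newcommand{\nlek}{\not\le_{\mathrm K}}
\renewcommand{\restriction}{\mathbin\upharpoonright}
\DeclareMathOperator{\acc}{acc}
\DeclareMathOperator{\nacc}{nacc}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\suc}{succ}
\DeclareMathOperator{\p}{P}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}{Claim}[theorem]
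\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A short construction of free Souslin trees with ascent paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the theorem of Brodsky and Rinot that produces a free $\kappa$-Souslin tree with an ascent path indexed by a prescribed $\kappa$-tree $X$. Their assumption that $X$ respects the proxy sequence is not needed.

Three of the four patterns of reduced powers that they announced under $V=L$ follow, now for all uniform ultrafilters. We show that the fourth pattern is impossible in $L$, and that all four occur in a forcing extension of $L$.
\end{abstract}
\maketitle

\section{Introduction}

Fix a regular uncountable cardinal $\kappa$. For a tree $T$, we write $T_\alpha$ for its level of height $\alpha$, and $T\restriction\alpha$ for $\bigcup_{\beta<\alpha}T_\beta$. A \emph{$\kappa$-tree} has height $\kappa$ and levels of size $<\kappa$. It is \emph{$\kappa$-Aronszajn} if it has no cofinal branch, \emph{$\kappa$-Souslin} if in addition its antichains have size $<\kappa$, and \emph{$\kappa$-Kurepa} if it has more than $\kappa$ cofinal branches. It is \emph{normal} if every node extends to all higher levels, and \emph{$\eta$-complete} if increasing sequences of length $<\eta$ are bounded.

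The set of ordinals below $\kappa$ of cofinality $\mu$ is $E^\kappa_\mu$, and $E^\kappa_{\ge\mu}$, $E^\kappa_{>\mu}$ have the corresponding meanings. A $\lambda^+$-tree is \emph{almost Souslin} if no antichain meets stationarily many levels from $E^{\lambda^+}_{\cf(\lambda)}$. The trees we build are downward-closed subsets of ${}^{<\kappa}\kappa$, ordered by inclusion. Such a tree is \emph{prolific} if, along with any node $x$, it contains $x^\smallfrown\langle j\rangle$ for all $j<\max\{\omega,\dom(x)\}$.

For a nonempty set $B$, a \emph{level sequence} is a map $a$ from $B$ into a single level of $T$. We denote the height of that level by $\height(a)$, and the set of these maps by $T^B$. Given an ultrafilter $\U$ over $\mu$, the \emph{reduced power} $T^\mu/\U$ is the tree obtained by identifying and comparing members of $T^\mu$ coordinatewise modulo $\U$.

Devlin showed that, consistently, the reduced $\omega$-power of an $\aleph_2$-Souslin tree can be Kurepa \cite{Dev81}, and can be Aronszajn \cite{Dev83}. Brodsky and Rinot \cite{BR} took up the problem of controlling several powers of one tree.\footnote{Statement numbers from \cite{BR} and \cite{BRI} refer to the arXiv versions.} They use ascent paths to put branches into a power, and freeness to keep them out.

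\begin{definition}\label{defascent}
Let $\F$ be a filter over $\theta$, and let $X\s{}^{<\kappa}\kappa$ be a downward-closed $\kappa$-tree. A system of maps $f_u:\theta\to T_{\dom(u)}$, for $u\in X$, is an \emph{$(\F,X)$-ascent path} through $T$ if:
\begin{enumerate}
\item $\{i<\theta\mid f_u(i)<_T f_v(i)\}\in\F$ whenever $u\subsetneq v$;
\item $\{i<\theta\mid f_u(i)\ne f_v(i)\}\in\F$ whenever $u\ne v$ have the same height.
\end{enumerate}
It is \emph{injective} if each cofinal branch of $X$ contains some $u$ for which $f_u$ is one-to-one on a set from $\F$.
\end{definition}

\begin{definition}
For an injective $w\in T^\tau$, the \emph{derived tree} of $w$ consists of those $a\in T^\tau$ for which each $a(\xi)$ is comparable with $w(\xi)$, ordered coordinatewise. The tree $T$ is \emph{$\chi$-free} if all derived trees with $0<\tau<\chi$ are $\kappa$-Souslin.
\end{definition}

The combinatorial hypothesis is an instance of the proxy principle of \cite{BRI}; see \cite{BRY} for a survey. For a set of ordinals $C$, let $\acc(C)$ consist of the nonzero $\beta\in C$ with $\sup(C\cap\beta)=\beta$. Put $\nacc(C)=C\setminus\acc(C)$ and $\suc_\omega(C)=\{\beta\in C\mid 0<\otp(C\cap\beta)<\omega\}$.

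\begin{definition}\label{defproxy}
$\p_{14}(\kappa,{\sq_\nu},\kappa,\{E^\kappa_{\ge\eta}\})$ is the conjunction of $\diamondsuit(\kappa)$ with the existence of clubs $C_\alpha\s\alpha$, for $\alpha\in\acc(\kappa)$, having two properties.
\begin{itemize}
\item \emph{Coherence.} For each $\alpha$, either $C_\beta=C_\alpha\cap\beta$ for all $\beta\in\acc(C_\alpha)$, or else $\otp(C_\alpha)<\nu$ and every member of $\nacc(C_\alpha)$ is a successor ordinal.
\item \emph{Hitting.} Given cofinal sets $A_j\s\kappa$ for $j<\kappa$, stationarily many $\alpha\in E^\kappa_{\ge\eta}$ satisfy
\[\sup\{\epsilon\in C_\alpha\mid \suc_\omega(C_\alpha\setminus\epsilon)\s A_j\}=\alpha\quad\text{for all }j<\alpha.\]
\end{itemize}
\end{definition}

For a filter $\F$ over $\theta$ and an ultrafilter $\U$ over $\mu$, the Kat\v etov relation $\F\lek\U$ means that some $\pi:\mu\to\theta$ satisfies $\pi^{-1}[Z]\in\U$ for all $Z\in\F$. We shall prove the following.

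\begin{theorem}\label{main}
Suppose that $\nu,\eta,\theta<\kappa$ are infinite cardinals, $\nu$ is regular, and:
\begin{itemize}
\item $\p_{14}(\kappa,{\sq_\nu},\kappa,\{E^\kappa_{\ge\eta}\})$ holds, and $\lambda^{<\eta}<\kappa$ for all $\lambda<\kappa$;
\item $X\s{}^{<\kappa}\kappa$ is any downward-closed $\kappa$-tree;
\item $\F$ is a proper $\nu$-complete filter over $\theta$ that contains all cofinite sets.
\end{itemize}
Then there is a prolific $\eta$-complete $\kappa$-Souslin tree $T$ such that:
\begin{enumerate}
\item $T$ is $\min\{\eta,\nu\}$-free and admits an injective $(\F,X)$-ascent path;
\item for every ultrafilter $\U$ over an infinite cardinal $\mu<\eta$:
\begin{enumerate}
\item if $\F\lek\U$, then the $\kappa$-tree $T^\mu/\U$ contains a level-preserving copy of $X$;
\item otherwise, $T^\mu/\U$ is $\kappa$-Aronszajn, and none of its antichains meets stationarily many levels from $E^\kappa_{>\mu}$.
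\end{enumerate}
\end{enumerate}
\end{theorem}

Clause~(1) contains the central theorem of \cite{BR}. Theorem~1.8 there is the case in which $\nu=\theta$ and $\F$ is the filter $\F^{\bd}_\theta$ of co-bounded sets. Its general form, Theorem~6.3 there, is the case $\F=\{Z\s\theta\mid|\theta\setminus Z|<\nu\}$.\footnote{If $\theta<\nu$, this filter is improper and the requirements on the ascent path are vacuous, so the tree obtained for $\theta=\nu$ will do.} Both assume $\diamondsuit(\kappa)$ and that $X$ is \emph{respecting}. The latter asks for clubs as in Definition~\ref{defproxy}, together with a coherent way of naming nodes of $X$ by lower nodes. We use only the clubs.

Let us indicate where the simplification lies. The proof in \cite{BR}, the only earlier one known to us, builds two kinds of nodes at a limit level: values of the ascent path, and canonical branches defined by an inner recursion along $C_\alpha$. To seal an antichain of a derived tree, that recursion has to anticipate where a given tuple of ascent-path values will pass. This is what requires names for the nodes of $X$, a procedure for decoding them, and a proof that the decoding is coherent.

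Our tree has one kind of node and no recursion along $C_\alpha$. Its construction obeys a single type of instruction: on a small set of coordinates, apply a given map that extends all nodes of some level. Antichains and tuples appear only after the tree is finished, and we then use the hitting property \emph{twice}. The first use yields one map that deals with all tuples from a given level simultaneously. The second makes the ascent path obey such a map, so there is nothing to anticipate.

Several ingredients are borrowed. Keeping an ascent path exactly coherent along a square sequence goes back to the construction of Baumgartner presented in \cite{Dev83}; see \cite{Cum} and \cite{BRII} for later constructions. From \cite{BR} we take the coding at successor levels, the use of an ascent path above every node to secure normality, and the reading of an instruction from a final $\omega$-segment of $C_\alpha$. Lemma~\ref{powers} adapts \cite[Lemma~2.13]{BR}. We do not treat the slim trees or the two-cardinal freeness of that paper.

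\subsection{Organization of this paper}
Section~\ref{trees} reduces the Souslin, freeness and Aronszajn assertions to a single property. Section~\ref{guess} puts the proxy principle into a convenient form. The tree is built in Section~\ref{build}, and the property is verified in Section~\ref{free}. These four sections quote no result from \cite{BR} or its sequels. The Appendix shows that one assertion of \cite[Theorem~1.1]{BR} is false as stated.

\subsection{Sample corollaries}
For the applications, we need models of the hypothesis.

\begin{fact}[{\cite[Corollary~1.10(5),(6)]{BRI}}]\label{models}
Let $\kappa=\lambda^+$, with $\lambda$ regular and uncountable. Then $\p_{14}(\kappa,{\sq_{\aleph_0}},\kappa,\{E^\kappa_{\ge\lambda}\})$ holds in $L$. It also holds after adding one Cohen subset of $\lambda$ to a model of $\square_\lambda$, $2^\lambda=\lambda^+$ and $\lambda^{<\lambda}=\lambda$.
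\end{fact}

We also need a suitable $X$. In $L$, for $\kappa=\lambda^+$, there is a downward-closed $\kappa$-Kurepa subtree of ${}^{<\kappa}2$ (see \cite{Dev84}), and it remains Kurepa in any cardinal-preserving extension. Work in $L$ or in such an extension, and suppose that $\lambda^{<\lambda}=\lambda$. For $\alpha\in E^\kappa_\lambda$, let $c_\alpha:\alpha\to2$ be the characteristic function of a cofinal subset of $\alpha$ of order-type $\lambda$. A proper initial segment of $c_\alpha$ takes the value $1$ fewer than $\lambda$ times. Hence the $c_\alpha$ form an antichain, and they have at most $\lambda$ initial segments of each height. Adding them and their initial segments to the Kurepa tree gives a tree $X^*$ that is $\kappa$-Kurepa and not almost Souslin. Any $\kappa$-tree containing a level-preserving copy of $X^*$ inherits both properties.

\begin{corollary}\label{inL}
If $V=L$, then there are $\aleph_3$-Souslin trees $T^{(0)},T^{(1)},T^{(2)}$ such that for all uniform ultrafilters $\U_0$ over $\omega$ and $\U_1$ over $\omega_1$:
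\[\begin{array}{c|c|c}
T&T^\omega/\U_0&T^{\omega_1}/\U_1\\ \hline
T^{(0)}&\text{Aronszajn, almost Souslin}&\text{Aronszajn, almost Souslin}\\
T^{(1)}&\text{Kurepa, not almost Souslin}&\text{Kurepa, not almost Souslin}\\
T^{(2)}&\text{Aronszajn, almost Souslin}&\text{Kurepa, not almost Souslin}
\end{array}\]
\end{corollary}
\begin{proof}
Apply Theorem~\ref{main} to $(\nu,\eta,\kappa)=(\aleph_0,\aleph_2,\aleph_3)$ and $X^*$, with $\F$ equal to $\F^{\bd}_{\omega_2}$, $\F^{\bd}_{\omega}$ and $\F^{\bd}_{\omega_1}$, respectively. It suffices to check that $\F^{\bd}_{\omega_m}\lek\U_n$ iff $m\le n$. For $m>n$, every map $\omega_n\to\omega_m$ is bounded. For $m=n$, use the identity. For $(m,n)=(0,1)$, use a partition of $\omega_1$ into countably many sets outside $\U_1$, which exists because $\aleph_1$ is not measurable.
\end{proof}

These are the first three rows of \cite[Theorem~1.1]{BR}. The fourth row asks for a tree whose $\omega$-power is not Aronszajn while its $\omega_1$-power is. \emph{No such tree exists in $L$}, by Proposition~\ref{false}. The entire table does hold in another model, by the case $k=2$ of the next corollary.

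\begin{corollary}\label{patterns}
Let $0<k<\omega$. In some forcing extension of $L$, there are uniform ultrafilters $\U_n$ over $\omega_n$, for $n<k$, such that for every $P\s k$ there is a prolific $\aleph_{k+1}$-Souslin tree $T$ satisfying:
\begin{itemize}
\item for $n\in P$, $T^{\omega_n}/\U_n$ is $\aleph_{k+1}$-Kurepa and not almost Souslin;
\item for $n\in k\setminus P$, $T^{\omega_n}/\U_n$ is $\aleph_{k+1}$-Aronszajn and almost Souslin.
\end{itemize}
\end{corollary}
\begin{proof}
Put $\lambda=\aleph_k$. Add $\lambda$ Cohen reals to $L$, and then one Cohen subset of $\lambda$. Cardinals are preserved, $2^{\aleph_0}=\lambda^{<\lambda}=\lambda$, and Fact~\ref{models} applies.

Choose $\U_{k-1},\dots,\U_0$ in this order. For $m<n<k$, there are only $\lambda$ maps $\omega_n\to\omega_m$, so at most $\lambda$ ultrafilters over $\omega_m$ are $\lek\U_n$. By Posp\'\i\v sil's theorem \cite[Theorem~7.6]{Jech}, there are $2^{2^{\aleph_m}}>\lambda$ uniform ultrafilters over $\omega_m$. We can therefore arrange that $\U_m\nlek\U_n$ for $m<n$. For $m>n$, the same holds by uniformity.

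By Theorem~\ref{main} for $(\nu,\eta,\kappa)=(\aleph_0,\lambda,\lambda^+)$ and $X^*$, it remains to find $\F$ such that $\F\lek\U_n$ iff $n\in P$. If $P=\emptyset$, take $\F^{\bd}_\lambda$. Otherwise, let $\F$ consist of those subsets of the disjoint union $\bigsqcup_{m\in P}\omega_m$ whose trace on each summand $\omega_m$ lies in $\U_m$. For $n\in P$, the inclusion map witnesses $\F\lek\U_n$. Conversely, a witness to $\F\lek\U_n$ sends a set from $\U_n$ into a single summand $\omega_m$. Then $\U_m\lek\U_n$, so $n=m\in P$.
\end{proof}

Taking $k=5$ and $P=\{2,3\}$ recovers the consistency result in the abstract of \cite{BR}, that $T^{\aleph_n}/\U_n$ is $\aleph_6$-Aronszajn exactly for the non-prime $n<6$. Any uniform $\U_5$ over $\omega_5$ will do. Indeed, $T$ has a level of size $\aleph_5$, and by diagonalization its ultrapower by $\U_5$ has size $>\aleph_5$, so $T^{\aleph_5}/\U_5$ is not an $\aleph_6$-tree.

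\section{Some facts about level sequences}\label{trees}

From here through Section~\ref{free}, assume the hypotheses of Theorem~\ref{main}. Call $I\s\theta$ \emph{small} if $\theta\setminus I\in\F$, and read ``almost all $i$'' as ``all $i<\theta$ outside a small set''. Every subset of $\theta$ of size $<\nu$ is small.

In this section, $T\s{}^{<\kappa}\kappa$ is a downward-closed normal prolific $\kappa$-tree. By the arithmetic hypothesis, if $0<\tau<\eta$, then $T^\tau$ has fewer than $\kappa$ members of each height. Thus derived trees and reduced powers of dimension $<\eta$ are $\kappa$-trees.

\begin{lemma}\label{embed}
If $T$ admits an $(\F,X)$-ascent path and $\U$ is an ultrafilter over $\mu$ with $\F\lek\U$, then $T^\mu/\U$ contains a level-preserving copy of $X$.
\end{lemma}
\begin{proof}
Let $\pi$ witness $\F\lek\U$. The map $u\mapsto[f_u\circ\pi]_\U$ preserves heights and order, and is one-to-one on each level. Any such map between trees is an order-embedding.
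\end{proof}

A \emph{lift of $T_\gamma$} is a map $e:T_\gamma\to T_\delta$, for some $\delta\ge\gamma$, such that $x\s e(x)$ for all $x$. For $p,q\in T^B$, write $p\lift q$ if for all $\xi,\zeta\in B$,
\[p(\xi)\s q(\xi),\qquad\text{and}\qquad p(\xi)=p(\zeta)\ \Longrightarrow\ q(\xi)=q(\zeta).\]
This is a partial order. By normality, $p\lift q$ iff $q=e\circ p$ for some lift $e$. For $\gamma\le\height(q)$, put $q\cut\gamma=\langle q(\xi)\restriction\gamma\mid\xi\in B\rangle$. Note that if $p\lift q$ and $\height(p)\le\gamma\le\height(q)$, then $q\cut\gamma\lift q$.

\begin{definition}\label{Ffree}
$T$ is \emph{$\F$-free below $\eta$} if the following holds. Suppose that $0<\tau<\eta$, $w\in T^\tau$, and $A\s\{a\in T^\tau\mid w\lift a\}$ has size $\kappa$. Then there are $b\in A$ and $\pi:\tau\to\theta$ such that for every nonempty $B\s\tau$ with $\pi[B]$ small, some $a\in A$ satisfies $a(\xi)\subsetneq b(\xi)$ for all $\xi\in B$.
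\end{definition}

\begin{lemma}\label{souslin}
If $T$ is $\F$-free below $\eta$, then $T$ is a $\min\{\eta,\nu\}$-free $\kappa$-Souslin tree.
\end{lemma}
\begin{proof}
Let $w\in T^\tau$ be injective, where $0<\tau<\min\{\eta,\nu\}$, and let $A$ be a subset of its derived tree of size $\kappa$. After discarding the members of height $<\height(w)$, we have $w\lift a$ for all $a\in A$. Take $b$ and $\pi$ as in Definition~\ref{Ffree}. Since $\tau<\nu$, we may use $B=\tau$, so $A$ is not an antichain.

A cofinal branch $\langle c_\alpha\mid\alpha<\kappa\rangle$ of the derived tree would give an antichain of size $\kappa$: for each $\alpha\ge\height(w)$, pick an immediate successor of $c_\alpha$ other than $c_{\alpha+1}$. So the derived tree is $\kappa$-Souslin. The case $w=\langle\emptyset\rangle$ shows that $T$ itself is.
\end{proof}

\begin{lemma}\label{powers}
Suppose that $T$ is $\F$-free below $\eta$, and that $\U$ is an ultrafilter over an infinite $\mu<\eta$ with $\F\nlek\U$. Then $T^\mu/\U$ is $\kappa$-Aronszajn, and none of its antichains meets stationarily many levels from $E^\kappa_{>\mu}$.
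\end{lemma}
\begin{proof}
Both assertions come from the next claim.

\begin{claim}
Suppose that $S\s E^\kappa_{>\mu}$ is stationary, and for each $\alpha\in S$ we are given $a_\alpha\in T^\mu$ of height $\ge\alpha$ with $a_\alpha\cut\alpha\lift a_\alpha$. Then $[a_\alpha]_\U<[a_\beta]_\U$ for some $\alpha,\beta\in S$.
\end{claim}
\begin{proof}
As $\cf(\alpha)>\mu$, the distinct entries of $a_\alpha$ already differ below some $\delta_\alpha<\alpha$. That is, $a_\alpha\cut\delta_\alpha\lift a_\alpha$. By Fodor's lemma and the bound on the levels of $T^\mu$, we may shrink $S$ so that $a_\alpha\cut\delta_\alpha$ is a fixed $w$. The set $A=\{a_\alpha\mid\alpha\in S\}$ has size $\kappa$, so take $b$ and $\pi$ as in Definition~\ref{Ffree}. Since $\F\nlek\U$, there is $Z\in\F$ with $B=\pi^{-1}[\theta\setminus Z]\in\U$. As $\pi[B]$ is small, some $a\in A$ satisfies $[a]_\U<[b]_\U$.
\end{proof}

The assertion about antichains is the case $\height(a_\alpha)=\alpha$.

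Next, suppose that $\langle[c_\alpha]_\U\mid\alpha<\kappa\rangle$ is a cofinal branch, with $\height(c_\alpha)=\alpha$. For each $\alpha$ in the stationary set $E^\kappa_{>\mu}$, choose $j_\alpha<\alpha$ outside $\{c_{\alpha+1}(\xi)(\alpha)\mid\xi<\mu\}$, and put
\[a_\alpha(\xi)=(c_{\alpha+1}(\xi)\restriction\alpha)^\smallfrown\langle j_\alpha\rangle.\]
Then $a_\alpha\in T^\mu$ because $T$ is prolific, and $a_\alpha\cut\alpha\lift a_\alpha$. The claim gives $\alpha<\beta$ with
\[[a_\alpha]_\U=[a_\beta\cut(\alpha+1)]_\U=[c_{\beta+1}\cut(\alpha+1)]_\U=[c_{\alpha+1}]_\U.\]
This is impossible, since $a_\alpha$ and $c_{\alpha+1}$ differ at every coordinate.
\end{proof}

\section{The guessing apparatus}\label{guess}

The proxy principle enters the proof only through the following lemma. As usual, $H_\kappa$ is the collection of sets of hereditary cardinality $<\kappa$, and $V_\alpha$ is the collection of sets of rank $<\alpha$.

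\begin{lemma}\label{oracle}
There are sets $K_\alpha\s\acc(\alpha)$ and $h_\alpha\in V_\alpha$, for $\alpha\in\acc(\kappa)$, such that:
\begin{enumerate}
\item $K_\beta=K_\alpha\cap\beta$ whenever $\beta\in K_\alpha$;
\item every $\alpha\in\acc(\kappa)$ falls under at least one of the following cases:
\begin{itemize}
\item[(I)] $K_\alpha$ is cofinal in $\alpha$;
\item[(II)] $K_\alpha=\emptyset$ and $\cf(\alpha)<\nu$;
\item[(III)] $\cf(\alpha)=\omega$, and $K_\alpha$ is empty or has a maximum;
\end{itemize}
\item for every family $G$ of fewer than $\kappa$ functions from $\kappa$ to $H_\kappa$, cofinally many $\alpha\in E^\kappa_{\ge\eta}$ have the following property. For each $g\in G$, there are cofinally many $\gamma\in K_\alpha$ for which some $\beta\in K_\alpha$ satisfies $\max(K_\beta)=\gamma$ and $h_\beta=g(\gamma)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix clubs as in Definition~\ref{defproxy}. Call $\alpha$ \emph{coherent} if $C_\beta=C_\alpha\cap\beta$ for all $\beta\in\acc(C_\alpha)$. In that case, all these $\beta$ are coherent too. Let $K_\alpha=\acc(C_\alpha)$ for coherent $\alpha$, and $K_\alpha=\emptyset$ otherwise. Then (1) holds. An incoherent $\alpha$ falls under (II). If $\alpha$ is coherent and (I) fails, then $C_\alpha$ has a final segment of order-type $\omega$, and (III) holds.

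By $\diamondsuit(\kappa)$, we have $|H_\kappa|=\kappa$, and there are maps $g_\delta:\delta\to H_\kappa$, for $\delta<\kappa$, such that every $g:\kappa\to H_\kappa$ satisfies $g\restriction\delta=g_\delta$ stationarily often. If $K_\beta$ has a maximum $\gamma$, and $g_\delta(\gamma)$ is one and the same element of $V_\beta$ for all large enough $\delta\in C_\beta$, let $h_\beta$ be that element. Otherwise, let $h_\beta=\emptyset$.

For (3), we may assume that $G$ contains two distinct constant functions. For each $g\in G$, the set
\[A_g=\{\delta\in\acc(\kappa)\mid g_\delta=g\restriction\delta\text{ and }g[\delta]\s V_\delta\}\]
is stationary. By hitting, there are cofinally many $\alpha\in E^\kappa_{\ge\eta}$ such that for each $g\in G$, cofinally many $\epsilon\in C_\alpha$ satisfy $\suc_\omega(C_\alpha\setminus\epsilon)\s A_g$. Fix such an $\alpha$. It is coherent, since $\nacc(C_\alpha)$ contains a limit ordinal. The two constant functions have disjoint sets $A_g$, so $C_\alpha$ has no final segment of order-type $\omega$. Hence $K_\alpha$ is a club in $\alpha$.

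Given $g\in G$ and $\gamma_0\in K_\alpha$, pick $\epsilon\ge\gamma_0$ as above, and let $\gamma\le\epsilon<\beta$ be consecutive members of $K_\alpha$. Then $\max(K_\beta)=\gamma\ge\gamma_0$, and
\[C_\beta\setminus(\epsilon+1)=\suc_\omega(C_\alpha\setminus\epsilon)\s A_g.\]
For every $\delta$ in this final segment of $C_\beta$, we have $g_\delta(\gamma)=g(\gamma)\in V_\beta$. Thus $h_\beta=g(\gamma)$.
\end{proof}

\section{A tree with an ascent path}\label{build}

Fix sets as in Lemma~\ref{oracle}, and put $K_\alpha=\emptyset$ for $\alpha\notin\acc(\kappa)$. By enlarging $X$, we may assume that it contains the constant zero sequence $0_\alpha$ of each length $\alpha<\kappa$.

\subsection{The construction}
By recursion on $\alpha<\kappa$, we define a level $T_\alpha\s{}^\alpha\kappa$ of size $<\kappa$, and maps $f_{x,u}:\theta\to T_\alpha$ for all $x\in T\restriction(\alpha+1)$ and $u\in X_\alpha$. There are two requirements:
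\begin{itemize}
\item[(a)] $x\s f_{x,u}(i)$ for all $i<\theta$;
\item[(b)] if $\dom(x)\le\beta<\alpha$, then $f_{x,u\restriction\beta}(i)\s f_{x,u}(i)$ for almost all $i$, and for all $i$ when $\beta\in K_\alpha$.
\end{itemize}
By (a), the tree built so far is always normal. For $x\in T_\alpha$, the map $f_{x,u}$ is constant with value $x$, so we need only consider $x\in T\restriction\alpha$.

\medskip\noindent\textbf{Base level.} Let $T_0=\{\emptyset\}$.

\medskip\noindent\textbf{Successor level, $\alpha=\beta+1$.} Choose an ordinal $m<\kappa$ above $\omega$, $\beta$, and all the ordinals $\theta\cdot u(\beta)+i$ with $u\in X_\alpha$ and $i<\theta$. Let
\[T_\alpha=\{t^\smallfrown\langle j\rangle\mid t\in T_\beta,\ j<m\},\qquad
f_{x,u}(i)=f_{x,u\restriction\beta}(i)^\smallfrown\langle\theta\cdot u(\beta)+i\rangle.\]
Requirements (a) and (b) are inherited from level $\beta$.

\medskip\noindent\textbf{Limit level.} Fix $x\in T\restriction\alpha$ and $u\in X_\alpha$, and abbreviate $f_{x,u\restriction\beta}$ to $f_\beta$ for $\dom(x)\le\beta\le\alpha$. We define each $f_\alpha(i)$ as the union of a cofinal branch of $T\restriction\alpha$ through $x$, using the first case of Lemma~\ref{oracle}(2) that applies.

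\smallskip
$\blacktriangleright$ \emph{Case} (I). By Lemma~\ref{oracle}(1) and (b), the set $\{f_\beta(i)\mid\beta\in K_\alpha\setminus\dom(x)\}$ is a chain for every $i$. Let $f_\alpha(i)$ be its union.

\smallskip
$\blacktriangleright$ \emph{Case} (II). Pick a cofinal $C\s\alpha\setminus\dom(x)$ of size $<\nu$. By (b) and $\nu$-completeness, $\{f_\beta(i)\mid\beta\in C\}$ is a chain for almost all $i$. For these $i$, let $f_\alpha(i)$ be its union. For the remaining $i$, repeat one of the values just defined.

\smallskip
$\blacktriangleright$ \emph{Case} (III). Let $\gamma=\max(K_\alpha\cup\{\dom(x)\})$. Say that $h_\alpha$ \emph{applies} if it is a pair $(I,e)$, where $I\s\theta$ is small and $e$ is a lift of $T_\gamma$ to a level below $\alpha$. Put
\[y^0_i=\begin{cases}e(f_\gamma(i)),&\text{if $h_\alpha=(I,e)$ applies and $i\in I$};\\
f_\gamma(i),&\text{otherwise.}\end{cases}\]
Choose $\gamma=\alpha_0<\alpha_1<\cdots$ cofinal in $\alpha$, with $\alpha_1$ above the (at most two) heights of the nodes $y^0_i$. Let $y_i^{n+1}=f_{\alpha_{n+1}}(i)$ if this node extends $y_i^n$. If it does not, let $y_i^{n+1}$ be any extension of $y_i^n$ in $T_{\alpha_{n+1}}$. Finally, let $f_\alpha(i)=\bigcup_{n<\omega}y^n_i$.

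Induction on $n$, using (b), shows that for each $n$ we have $y^n_i=f_{\alpha_n}(i)$ for almost all $i$. Moreover, if $\beta\in K_\alpha\setminus\dom(x)$, then $\gamma=\max(K_\alpha)$ and $\beta\in K_\gamma\cup\{\gamma\}$, so $f_\beta(i)\s f_\gamma(i)\s f_\alpha(i)$ for all $i$.

\smallskip
In all three cases, (a) holds, and (b) holds for every $\beta\in K_\alpha\setminus\dom(x)$ and for cofinally many $\beta<\alpha$. The induction hypothesis then gives (b) for the remaining $\beta$.

If $\cf(\alpha)\ge\eta$, let
\begin{equation}\label{level}
T_\alpha=\{f_{x,u}(i)\mid x\in T\restriction\alpha,\ u\in X_\alpha,\ i<\theta\}.\tag{$*$}
\end{equation}
If $\cf(\alpha)<\eta$, let $T_\alpha$ consist of the unions of all cofinal branches of $T\restriction\alpha$; there are at most $|T\restriction\alpha|^{\cf(\alpha)}$ of them. Either way, $|T_\alpha|<\kappa$. This completes the recursion, and we put $T=\bigcup_{\alpha<\kappa}T_\alpha$.

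\subsection{Two properties of the tree}

\begin{lemma}\label{ascent}
$T$ is a normal prolific $\eta$-complete $\kappa$-tree, and $\langle f_{\emptyset,u}\mid u\in X\rangle$ is an injective $(\F,X)$-ascent path through it.
\end{lemma}
\begin{proof}
The properties of $T$ were built in, and (b) gives Definition~\ref{defascent}(1). If $u,v\in X_\alpha$ differ at $\beta$, then by (b) and the successor step, for almost all $i$,
\[f_{\emptyset,u}(i)(\beta)=\theta\cdot u(\beta)+i\ne\theta\cdot v(\beta)+i=f_{\emptyset,v}(i)(\beta).\]
Finally, $f_{\emptyset,u}$ is one-to-one whenever $u$ has successor height.
\end{proof}

A \emph{request} is a pair $(I,\langle e_\gamma\mid\gamma<\kappa\rangle)$ in which $I\s\theta$ is small and each $e_\gamma$ is a lift of $T_\gamma$.

\begin{lemma}\label{obey}
Given fewer than $\kappa$ requests, cofinally many $\alpha\in E^\kappa_{\ge\eta}$ have the following property. For each given request $(I,\langle e_\gamma\mid\gamma<\kappa\rangle)$, there are cofinally many $\gamma\in K_\alpha$ such that
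\[e_\gamma(t\restriction\gamma)\s t\quad\text{whenever }t=f_{x,u}(i)\text{ with }\dom(x)\le\gamma,\ u\in X_\alpha\text{ and }i\in I.\]
\end{lemma}
\begin{proof}
Associate with each request the function $\gamma\mapsto(I,e_\gamma)$, and take $\alpha$ as in Lemma~\ref{oracle}(3). Suppose that $\gamma,\beta\in K_\alpha$ satisfy $\max(K_\beta)=\gamma$ and $h_\beta=(I,e_\gamma)$. Let $t=f_{x,u}(i)$ be as in the statement. By (b),
\[t\restriction\gamma=f_{x,u\restriction\gamma}(i)\quad\text{and}\quad t\restriction\beta=f_{x,u\restriction\beta}(i).\]
The latter node was defined by Case (III), with this same $\gamma$. Since $h_\beta\in V_\beta$, the values of $e_\gamma$ have height $<\beta$, so $h_\beta$ applied. Therefore $t\restriction\beta$ extends $y^0_i=e_\gamma(t\restriction\gamma)$.
\end{proof}

\section{Freeness of the tree}\label{free}

\begin{theorem}\label{twice}
The tree $T$ of Section~\ref{build} is $\F$-free below $\eta$.
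\end{theorem}
\begin{proof}
Let $\tau$, $w$ and $A$ be as in Definition~\ref{Ffree}. Let $Q$ be the set of level sequences whose domain is a nonempty subset of $\tau$. It has fewer than $\kappa$ members of each height. Call $p\in Q$, with domain $B$, \emph{settled} if one of the following holds:
\begin{itemize}
\item some $a\in A$ satisfies $a\restriction B\lift p$;
\item no $a\in A$ satisfies $p\lift a\restriction B$.
\end{itemize}
The settled sequences are closed upwards under $\lift$. Also, every $p\in Q$ is $\lift$-below a settled sequence, namely $p$ itself or some $a\restriction B$. So each single $p$ can be settled by a lift. Our first use of Lemma~\ref{obey} settles a whole level at once.

\begin{claim}\label{uniform}
For every $\delta<\kappa$, there is a lift $e_\delta$ of $T_\delta$ such that $e_\delta\circ p$ is settled for all $p\in Q$ of height $\delta$.
\end{claim}
\begin{proof}
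For $\gamma\ge\delta$, define a lift $z_\gamma:T_\delta\to T_\gamma$ by $z_\gamma(x)=f_{x,0_\gamma}(0)$. For each $p\in Q$ of height $\delta$ and each $\gamma\ge\delta$, choose a lift $d^p_\gamma$ of $T_\gamma$ such that $d^p_\gamma\circ z_\gamma\circ p$ is settled. For $\gamma<\delta$, let $d^p_\gamma$ be the identity.

Apply Lemma~\ref{obey} to the requests $(\{0\},\langle d^p_\gamma\mid\gamma<\kappa\rangle)$, obtaining $\alpha>\delta$. For each $p$, there is then $\gamma\in K_\alpha\setminus\delta$ such that for all $x\in T_\delta$,
\[d^p_\gamma(z_\gamma(x))=d^p_\gamma(z_\alpha(x)\restriction\gamma)\s z_\alpha(x),\]
where the equality holds by (b). Since lifts are one-to-one, it follows that $d^p_\gamma\circ z_\gamma\circ p\lift z_\alpha\circ p$. Hence $z_\alpha\circ p$ is settled, and $e_\delta=z_\alpha$ is as required.
\end{proof}

Fix such a lift $e_\gamma$ for every $\gamma<\kappa$. Apply Lemma~\ref{obey} again, now to the requests $(I,\langle e_\gamma\mid\gamma<\kappa\rangle)$ with $I$ small and $|I|<\eta$. There are at most $\theta^{<\eta}<\kappa$ of these. We obtain $\alpha\in E^\kappa_{\ge\eta}$ above $\height(w)$. As $|A|=\kappa$, we may pick $b\in A$ of height $>\alpha$. By \eqref{level}, for each $\xi<\tau$ we may write
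\[b(\xi)\restriction\alpha=f_{x_\xi,u_\xi}(\pi(\xi)),\qquad x_\xi\in T\restriction\alpha,\quad u_\xi\in X_\alpha,\quad\pi(\xi)<\theta.\]
We show that $b$ and $\pi$ are as required.

Let $B\s\tau$ be nonempty with $I=\pi[B]$ small. Since $\cf(\alpha)\ge\eta>\tau$, the conclusion of Lemma~\ref{obey} for the request with first coordinate $I$ holds at some $\gamma<\alpha$ above $\height(w)$ and above every $\dom(x_\xi)$. Put
\[q=e_\gamma\circ((b\restriction B)\cut\gamma).\]
By Claim~\ref{uniform}, $q$ is settled. By the choice of $\gamma$, we have $q(\xi)\s b(\xi)\restriction\alpha$ for all $\xi\in B$. Since $w\lift b$ and $\height(w)\le\height(q)$, this gives $q\lift b\restriction B$, which rules out the second alternative in the definition of ``settled''. So some $a\in A$ satisfies $a\restriction B\lift q$, and then $a(\xi)\s q(\xi)\subsetneq b(\xi)$ for all $\xi\in B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
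By Lemma~\ref{ascent}, $T$ is prolific and $\eta$-complete, and has the required ascent path. By Theorem~\ref{twice} and Lemma~\ref{souslin}, it is a $\min\{\eta,\nu\}$-free $\kappa$-Souslin tree. Clause~(2) follows from Lemmas \ref{embed} and~\ref{powers}.
\end{proof}

\section{Appendix: A pattern that does not occur in $L$}

Prikry \cite{Pri} proved that if $V=L$, then every uniform ultrafilter over $\omega_1$ is \emph{regular}: it contains sets $B_\xi$, for $\xi<\omega_1$, such that each point lies in $B_\xi$ for only finitely many $\xi$. Combining this with the standard universality argument for regular ultrafilters gives the following.

\begin{proposition}\label{false}
Assume $V=L$. Let $T$ be an $\aleph_3$-tree, and let $\U_0$ and $\U_1$ be uniform ultrafilters over $\omega$ and $\omega_1$. If $T^\omega/\U_0$ is not $\aleph_3$-Aronszajn, then neither is $T^{\omega_1}/\U_1$.
\end{proposition}
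\begin{proof}
Let $\langle B_\xi\mid\xi<\omega_1\rangle$ witness that $\U_1$ is regular. Using CH, enumerate $\U_0$ as $\{Z_\xi\mid\xi<\omega_1\}$. For $i<\omega_1$, pick $\pi(i)<\omega$ that belongs to each of the finitely many $Z_\xi$ with $i\in B_\xi$. Then $\pi^{-1}[Z_\xi]\supseteq B_\xi$ for all $\xi$, so $\pi$ witnesses $\U_0\lek\U_1$. Consequently, $[a]_{\U_0}\mapsto[a\circ\pi]_{\U_1}$ is a well-defined map from $T^\omega/\U_0$ to $T^{\omega_1}/\U_1$ that preserves heights and order.

By GCH, $T^\omega/\U_0$ is an $\aleph_3$-tree. If it is not Aronszajn, then it has a cofinal branch, and the image of that branch is a cofinal branch of $T^{\omega_1}/\U_1$.
\end{proof}

Thus the row $T_3$ of \cite[Theorem~1.1]{BR} cannot hold. The error lies in the remark following Definition~2.7 there. It asserts that under GCH every infinite regular cardinal carries a uniform ultrafilter modulo which each function is constant or one-to-one. Over $\omega_1$, such an ultrafilter would make every function into $\omega$ constant, so it would be countably complete, which is impossible. The tree constructions of \cite{BR} do not depend on that remark. Corollaries \ref{inL} and~\ref{patterns} avoid it, because Lemma~\ref{powers} needs no such assumption on the ultrafilter.

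\begin{thebibliography}{10}

\bibitem{BR}
A.~M. Brodsky and A.~Rinot.
\newblock Reduced powers of Souslin trees.
\newblock {\em Forum Math. Sigma}, 5:e2, 2017. arXiv:1507.05651.

\bibitem{BRI}
A.~M. Brodsky and A.~Rinot.
\newblock A microscopic approach to Souslin-tree constructions, Part I.
\newblock {\em Ann. Pure Appl. Logic}, 168(11):1949--2007, 2017. arXiv:1601.01821.

\bibitem{BRII}
A.~M. Brodsky and A.~Rinot.
\newblock A microscopic approach to Souslin-tree construction, Part II.
\newblock {\em Ann. Pure Appl. Logic}, article 102904, 2021. arXiv:2003.08146.

\bibitem{BRY}
A.~M. Brodsky, A.~Rinot, and S.~Yadai.
\newblock Proxy principles in combinatorial set theory.
\newblock arXiv:2403.14815.

\bibitem{Cum}
J.~Cummings.
\newblock Souslin trees which are hard to specialise.
\newblock {\em Proc. Amer. Math. Soc.}, 125(8):2435--2441, 1997.

\bibitem{Dev81}
K.~J. Devlin.
\newblock Morass-like constructions of $\aleph_2$-trees in $L$.
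\newblock In {\em Set theory and model theory (Bonn, 1979)}, Lecture Notes in Math. 872, pages 1--36. Springer, 1981.

\bibitem{Dev83}
K.~J. Devlin.
\newblock Reduced powers of $\aleph_2$-trees.
\newblock {\em Fund. Math.}, 118(2):129--134, 1983.

\bibitem{Dev84}
K.~J. Devlin.
\newblock {\em Constructibility}.
\newblock Springer, 1984.

\bibitem{Jech}
T.~Jech.
\newblock {\em Set theory}.
\newblock Third millennium edition. Springer, 2003.

\bibitem{Pri}
K.~Prikry.
\newblock On a problem of Gillman and Keisler.
\newblock {\em Ann. Math. Logic}, 2:179--187, 1970.

\end{thebibliography}

\end{document}
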